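\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A junction condition on a curve by stochastic homogenization\\
and application to moving bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a convex Hamilton-Jacobi equation, with Hamiltonian minimal at zero momentum, in a stationary ergodic medium that is modified in a thin layer around a smooth curve. In the plane, the curve may also separate two different media. We prove that if the curve is nondegenerate (in the plane: if its curvature is nonzero almost everywhere), then the solutions converge almost surely to the solution of a deterministic problem in which the curve carries an effective flux limiter. No mixing is assumed. The geometric condition cannot be dropped: for a straight interface, almost sure convergence can fail in a Poisson medium, although convergence in probability holds. This gives a complete answer for analytic curves. The proof rests on a subadditive ergodic theorem along dilated curves, which we derive from local smoothing estimates. As an application, we show that traffic through an accelerating bottleneck on a random road homogenizes almost surely, while traffic through a fixed bottleneck need not.
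\end{abstract}

\section{Introduction}

\subsection{Setting of the general problem}

Let $d\ge2$ and let $\Gamma\subset\R^d$ be a connected, properly embedded $C^\infty$ curve without boundary. Let $\gamma:\R\to\Gamma$ be an arclength parametrization, periodic if $\Gamma$ is closed. If $d=2$, then $\rho$ is the signed distance to $\Gamma$, positive on the side of $(\gamma')^\perp$, and $Z=\R$. If $d\ge3$, then $\rho=\dist(\cdot,\Gamma)$ and $Z=[0,\infty)$, and an index $\pm$ labelling the two sides of $\Gamma$ takes only the value $+$.

We want to find the limit as $\eps\to0$ of the viscosity solution of
\begin{equation}\label{eq:hj}
\begin{cases}
u^\eps_t+H\left(\dfrac x\eps,\dfrac{\rho(x)}\eps,\nabla u^\eps,\omega\right)=0&\text{in }(0,\infty)\times\R^d,\\[2mm]
u^\eps(0,\cdot)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
Here $\omega$ belongs to a probability space $(\Omega,\mathcal F,\P)$ with a jointly measurable, measure preserving, ergodic action $(T_y)_{y\in\R^d}$. The Hamiltonian $H:\R^d\times Z\times\R^d\times\Omega\to\R$ is measurable and satisfies the following conditions.
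\begin{itemize}
\item[\textbf{(A0)}] (Continuity) For $p$ in any bounded set, $H$ is bounded and uniformly continuous in $(y,z,p)$, uniformly in $\omega$.
\item[\textbf{(A1)}] (Stationarity) $H(y+y',z,p,\omega)=H(y,z,p,T_{y'}\omega)$.
\item[\textbf{(A2)}] (Convexity) $H$ is convex in $p$.
\item[\textbf{(A3)}] (Growth) For some $q>1$ and $C_0\ge1$, we have $C_0^{-1}|p|^q-C_0\le H\le C_0(|p|^q+1)$.
\item[\textbf{(A4)}] (Minimum at zero momentum) $H(y,z,p,\omega)\ge H(y,z,0,\omega)$.
\item[\textbf{(A5)}] (Bulk Hamiltonians) There are $H_\pm$ such that $H(y,z,p,\omega)=H_\pm(y,p,\omega)$ for $\pm z\ge1$.
\end{itemize}
Our geometric assumption is the following.
\begin{itemize}
\item[\textbf{(ND)}] (Nondegeneracy) $\det(\gamma'(s),\dots,\gamma^{(d)}(s))\ne0$ for almost every $s$.
\end{itemize}

\begin{example}
Take $H=k(y,z,\omega)|p|^2+V(y,z,\omega)$, where $k\ge1$ and $V$ are bounded, stationary, uniformly continuous (uniformly in $\omega$) and independent of $z$ on each set $\{\pm z\ge1\}$. A circle in $\R^2$ models a grain of one random material inside another. A helix in $\R^3$ models a line defect. Both satisfy \textbf{(ND)}.
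\end{example}

At the microscopic scale the layer surrounds $\eps^{-1}\Gamma$. This set has zero density and it moves with $\eps$. So neither the spatial ergodic theorem nor Kingman's theorem describes the medium inside the layer. Yet optimal trajectories may spend a macroscopic time there.

\subsection{Main results}

\subsubsection*{Homogenized metrics and effective flux limiter}

We begin with distance functions. The \emph{cost} of an absolutely continuous path $\xi$ for an integrand $F(y,v)$ is $\int F(\xi,\dot\xi)$. The associated \emph{distance}, which need not be symmetric, is the least cost of a path from one point to another. We consider measurable integrands $\sigma(y,z,v,\omega)$ with the following properties.
\begin{itemize}
\item[\textbf{(B1)}] $\sigma$ is stationary, and $\sigma=\sigma_\pm(y,v,\omega)$ for $\pm z\ge1$.
\item[\textbf{(B2)}] $\sigma$ is convex and positively $1$-homogeneous in $v$, and $a|v|\le\sigma\le b|v|$ with $0<a\le b$.
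\item[\textbf{(B3)}] For $|v|\le1$, $\sigma$ is uniformly continuous in $(y,z)$, uniformly in $(v,\omega)$.
\end{itemize}
Let $D_\pm$ be the distance associated with $\sigma_\pm$. We use the classical shape theorem (\cite{so,rt}; see \cite[Proposition 4.1]{as}). It provides deterministic, convex, positively $1$-homogeneous functions $\bar\sigma_\pm$ such that, almost surely,
\begin{equation}\label{eq:shape}
\eps D_\pm(x/\eps,x'/\eps)\to\bar\sigma_\pm(x'-x)\quad\text{locally uniformly in }(x,x').
\end{equation}

The cell problem for the layer is posed along a tangent line. For a unit vector $\tau$, set $\rho_\tau(y)=y\cdot\tau^\perp$ if $d=2$ and $\rho_\tau(y)=\dist(y,\R\tau)$ if $d\ge3$. Let $D_\tau$ be the distance associated with $\sigma(y,\rho_\tau(y),v,\omega)$.

\begin{proposition}[Effective cost along a line]\label{prop:line}
Assume \textbf{\upshape(B1)-(B3)}. For $v\in\R\tau$, the limit
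\[\bar\sigma_\tau(v)=\lim_{R\to\infty}\frac1R\,\E D_\tau(0,Rv)\]
exists. The functions $\tau\mapsto\bar\sigma_\tau(\tau)$ and $\tau\mapsto\bar\sigma_\tau(-\tau)$ are continuous.
\end{proposition}

The \emph{effective integrand} is
\[
\bar\sigma(x,v)=\begin{cases}
\bar\sigma_\pm(v)&\text{if }\pm\rho(x)>0,\\
\bar\sigma_{\gamma'(s)}(v)&\text{if }x=\gamma(s)\text{ and }v\in\R\gamma'(s),\\
+\infty&\text{otherwise.}
\end{cases}
\]
An absolutely continuous path $\xi$ is tangent to $\Gamma$ at almost every time it spends on $\Gamma$. Hence $\bar\sigma(\xi,\dot\xi)<\infty$ almost everywhere.

We now return to $H$ and set
\[A_\pm=\esssup_\omega H_\pm(0,0,\omega),\qquad A=\esssup_\omega\,\sup_{z\in Z}H(0,z,0,\omega)\ge A_\pm.\]
After discarding an invariant null set, we have $H(y,z,0,\omega)\le A$ and $H_\pm(y,0,\omega)\le A_\pm$ everywhere. For $\mu>A$, the support function
\[\sigma_\mu(y,z,v,\omega)=\max\{p\cdot v:\ H(y,z,p,\omega)\le\mu\}\]
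satisfies \textbf{(B1)-(B3)}. So does its analogue $\sigma_{\mu,\pm}$ for $H_\pm$ when $\mu>A_\pm$ (Lemma~\ref{lem:support}). Put $A(x)=A$ on $\Gamma$ and $A(x)=A_\pm$ on $\{\pm\rho>0\}$. The effective integrand $\bar\sigma_\mu(x,v)$ is thus defined whenever $\mu>A(x)$.

\begin{definition}[Effective Lagrangian and flux limiter]
The \emph{effective Lagrangian} is
\[\bar L(x,v)=\sup_{\mu>A(x)}\big(\bar\sigma_\mu(x,v)-\mu\big).\]
Its Legendre transform in $v$ is the \emph{effective Hamiltonian} $\bar H_\pm(p)$ if $\pm\rho(x)>0$. It is the \emph{effective flux limiter} $\bar A(x,p)$ if $x\in\Gamma$, and then depends only on $x$ and on the tangential part of $p$.
\end{definition}

\subsubsection*{The convergence result}

\begin{theorem}[Almost sure homogenization]\label{thm:conv}
Assume \textbf{\upshape(A0)-(A5)} and \textbf{\upshape(ND)}. Almost surely, for every Lipschitz continuous $u_0$, the solution $u^\eps$ of \eqref{eq:hj} converges locally uniformly to
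\begin{equation}\label{eq:limit}
\bar u(t,x)=\inf\left\{u_0(\xi(0))+\int_0^t\bar L(\xi,\dot\xi):\ \xi\text{ absolutely continuous},\ \xi(t)=x\right\}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eq:limit} is the control formulation of the equations $u_t+\bar H_\pm(\nabla u)=0$ off $\Gamma$, coupled on $\Gamma$ through the limiter $\bar A$. See \cite{im,bbci,bc} for the PDE theory of such problems. We work with \eqref{eq:limit} directly and need no comparison principle for the limit problem.
\end{remark}

The core of Theorem~\ref{thm:conv} is the next statement, a subadditive ergodic theorem along dilated curves. Let $m^\eps$ be the distance associated with $\sigma(x/\eps,\rho(x)/\eps,v,\omega)$, and $\bar m$ the one associated with $\bar\sigma$.

\begin{theorem}[Convergence of the distances]\label{thm:metric}
Assume \textbf{\upshape(B1)-(B3)} and \textbf{\upshape(ND)}. Almost surely, $m^\eps\to\bar m$ locally uniformly on $\R^d\times\R^d$. Moreover, whenever $\bar\sigma(x,v)<\infty$,
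\begin{equation}\label{eq:expansion}
\bar m(x,x+hv)=h\,\bar\sigma(x,v)+o(h)\quad\text{as }h\downarrow0.
\end{equation}
\end{theorem}

One might expect flat interfaces to be the easy case. For almost sure convergence the opposite is true.

\begin{theorem}[Degenerate curves]\label{thm:flat}
Do not assume \textbf{\upshape(ND)}.
\begin{enumerate}[\upshape i)]
\item If the action is mixing, then the convergences in Theorems~\ref{thm:conv} and \ref{thm:metric} hold in probability.
\item Suppose that an arc of $\Gamma$ lies in an affine hyperplane not containing the origin. Then there are a mixing action, a Hamiltonian satisfying \textbf{\upshape(A0)-(A5)}, a Lipschitz datum $u_0$ and a point $(t,x)$ such that, almost surely, $u^\eps(t,x)$ has no limit as $\eps\to0$.
\end{enumerate}
\end{theorem}

Analytic functions with identically vanishing Wronskian are linearly dependent. So an analytic curve either satisfies \textbf{(ND)} or lies in a hyperplane, and we obtain a dichotomy.

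\begin{corollary}[Analytic curves]
Let $\Gamma$ be real analytic. Almost sure homogenization holds for every translate of $\Gamma$, every ergodic action and every $H$ satisfying \textbf{\upshape(A0)-(A5)} if and only if $\Gamma$ lies in no affine hyperplane.
\end{corollary}

Assumption \textbf{(ND)} enters only through an additive ergodic theorem. Let $\mathcal C$ be the class of bounded measurable functions $f:\R\times\Omega\to\R$ such that, for $s,s'$ in any bounded interval, $\sup_\omega|f(s,T_y\omega)-f(s',\omega)|\to0$ uniformly as $|y|+|s-s'|\to0$.

\begin{theorem}[Averages along dilated curves]\label{thm:ergodic}
Assume \textbf{\upshape(ND)} and let $f\in\mathcal C$. Almost surely, for every bounded interval $J$,
\begin{equation}\label{eq:ergodic}
\int_Jf(s,T_{\lambda\gamma(s)}\omega)\,ds\to\int_J\E f(s,\cdot)\,ds\quad\text{as }\lambda\to\infty.
\end{equation}
\end{theorem}

\subsubsection*{Extension: application to moving bottlenecks}

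Theorem~\ref{thm:metric} also applies to some time dependent equations. Let $d=2$, write the points of the plane as $(t,x)$, and let $\Gamma$ be the graph $x=g(t)$ of a function $g\in C^\infty(\R)$. Consider
\begin{equation}\label{eq:traffic}
u^\eps_t+G\left(\frac{(t,x)}\eps,\frac{\rho(t,x)}\eps,u^\eps_x,\omega\right)=0\ \text{ in }(0,\infty)\times\R,\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
under the following conditions.
\begin{itemize}
\item[\textbf{(C1)}] $G$ is measurable and satisfies \textbf{(A0)-(A2)} and \textbf{(A5)}, with $y\in\R^2$ and $p\in\R$.
\item[\textbf{(C2)}] $G=0$ for $p=\pm1$, and $G\le-c_0<0$ for $p=0$.
\item[\textbf{(C3)}] $u_0$ is $1$-Lipschitz continuous.
\end{itemize}

\begin{theorem}[Moving bottlenecks]\label{thm:traffic}
Under \textbf{\upshape(C1)-(C3)}, problem \eqref{eq:traffic} has a unique Lipschitz viscosity solution $u^\eps$.
\begin{enumerate}[\upshape i)]
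\item If $g''\ne0$ almost everywhere, then $u^\eps$ converges almost surely and locally uniformly to a deterministic function, given by \eqref{eq:traffic-limit} below.
\item If $g\equiv1$ and $u_0=0$, then for some mixing action and some $G$, almost surely $u^\eps(1,1)$ has no limit.
\end{enumerate}
\end{theorem}

\subsection{Traffic flow interpretation of Theorem~\ref{thm:traffic}}

The density $(1-u^\eps_x)/2\in[0,1]$ obeys a Lighthill-Whitham-Richards law with flux $-G/2$. The road conditions are random in space and time, and they are altered near the position $g(t)$, for instance by a mobile work zone.

A fixed bottleneck may coincide with a rare but long lasting disturbance of the road, and this can happen at infinitely many scales. Assertion i) says that no stationary ergodic environment, however strongly correlated, can have this effect on an accelerating bottleneck.

\subsection{Related results}

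Without a layer, almost sure homogenization of convex Hamilton-Jacobi equations under ergodicity alone is due to Souganidis \cite{so} and to Rezakhanlou and Tarver \cite{rt}. Working with one distance for each level set of $H$ follows Davini and Siconolfi \cite{ds} and Armstrong and Souganidis \cite{as}.

Effective conditions along flat interfaces and line defects have been derived for periodic structures by Achdou, Oudet and Tchou \cite{aot} and by Achdou and Le Bris \cite{al}. In random media, Fayad, Forcadel and Ibrahim \cite{ffi} obtain a flux limiter for a one-dimensional junction. Ahlberg, Damron and Sidoravicius \cite{ads} prove a shape theorem for first-passage percolation with independent weights whose laws differ on two half-planes. Their interface passes through the origin, so it does not move under dilation. To our knowledge, the question of whether the theory of \cite{so,rt} extends to a curved interface or defect had not been answered.

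Achdou and Tchou \cite{at} and Galise, Imbert and Monneau \cite{gim} compute a flux limiter from problems constrained to a large bounded neighbourhood of the defect. Section~\ref{sec:trunc} uses this truncation device. Here we have to show that it is accurate uniformly along a dilated curve, in a medium where the shape theorem has no rate.

Pointwise ergodic theorems for spheres and circles were proved by Jones \cite{jo} and Lacey \cite{la}, the latter building on Bourgain's circular maximal theorem \cite{bo}. See \cite{bj} for other dilated measures. Theorem~\ref{thm:ergodic} is a variant of Lacey's theorem. We deduce it by Calder\'on's transference \cite{ca} from the local smoothing estimates of \cite{gwz,klo,gmo}. The example in Theorem~\ref{thm:flat} is akin to the divergence of moving ergodic averages \cite{bjr}.

\subsection{Further extensions}

Two questions are not settled here. The first concerns interfaces of dimension two or more. Our argument uses that a path following a curve must pass by all of its points, whereas on a surface it can choose an atypical route. The second is the removal of \textbf{(A4)} from Theorem~\ref{thm:conv}. This assumption lets a trajectory attain the lowest energy level by resting, so that long closed loops play no role. It is not needed in Theorems~\ref{thm:metric} and \ref{thm:traffic}.

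\subsection{Organization of the article}

In Section~\ref{sec:conv} we deduce Theorem~\ref{thm:conv} from Proposition~\ref{prop:line} and Theorems~\ref{thm:metric} and \ref{thm:ergodic}. Theorem~\ref{thm:ergodic} is proved in Section~\ref{sec:ergodic}, and the other two statements in Section~\ref{sec:trunc}. Sections~\ref{sec:flat} and \ref{sec:traffic} treat degenerate curves and bottlenecks. Two routine lemmas are proved in the Appendix.

\paragraph{Notation.} We usually omit $\omega$. The ball of centre $x$ and radius $r$ is $B(x,r)$. The value of a constant $C$ may vary between occurrences. Under \textbf{(B1)-(B3)} we set $M=b/a$. Minimizing paths, called geodesics, exist by lower semicontinuity. A geodesic from $y$ to $y'$ has Euclidean length at most $M|y-y'|$.

\section{Proof of convergence}\label{sec:conv}

Write $H^\eps(x,p)=H(x/\eps,\rho(x)/\eps,p)$, and let $L^\eps(x,v)$ be its Legendre transform. It is classical that the functions $u^\eps$ are Lipschitz continuous uniformly in $\eps$, and that they are given by \eqref{eq:limit} with $L^\eps$ in place of $\bar L$. We have
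\[L^\eps\ge-A,\qquad L^\eps(x,v)\ge C^{-1}|v|^{q/(q-1)}-C,\qquad L^\eps(x,0)=-H^\eps(x,0),\]
the last identity being \textbf{(A4)}. For $\mu>A$, let $m^\eps_\mu$ and $\bar m_\mu$ be the distances built from $\sigma_\mu$. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:free-time}
m^\eps_\mu(x,x')=\inf\left\{\int_0^\theta\big(L^\eps(\xi,\dot\xi)+\mu\big):\ \theta\ge0,\ \xi(0)=x,\ \xi(\theta)=x'\right\}.
\end{equation}
The same facts hold for $H_\pm$, with $A_\pm$ in place of $A$.

The function $\bar\sigma_\mu$ is nondecreasing in $\mu$, so rational $\mu$ suffice in the definition of $\bar L$. Where it is finite, it is at most $C(1+|\mu|)^{1/q}|v|$. For fixed $\alpha\in\R$, the function $s\mapsto\bar L(\gamma(s),\alpha\gamma'(s))$ is therefore a uniform limit of maxima over finitely many values of $\mu$. By Proposition~\ref{prop:line} it is continuous.

\begin{lemma}[Resting points]\label{lem:rest}
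Almost surely, for every $x\in\R^d$ there are points $x^\eps\to x$ such that $\liminf_{\eps\to0}H^\eps(x^\eps,0)\ge A(x)$.
\end{lemma}

\begin{proof}
Fix a rational $\eta>0$. The event $\{H_\pm(0,0,\cdot)>A_\pm-\eta\}$ has positive probability. By the spatial ergodic theorem, almost surely every ball contains, for small $\eps$, a point $x^\eps$ with $H_\pm(x^\eps/\eps,0)>A_\pm-\eta$. This settles the case $x\notin\Gamma$.

By continuity in $z$, there is $z_0\in Z$ with $\P(H(0,z_0,0,\cdot)>A-\eta)>0$. Let $\nu(s)$ be a continuous unit normal field, equal to $\gamma'(s)^\perp$ if $d=2$. The function
\[f(s,\omega)=\big(H(z_0\nu(s),z_0,0,\omega)-A+\eta\big)_+\]
belongs to $\mathcal C$, and its expectation is a positive constant. By \eqref{eq:ergodic}, for small $\eps$ any given interval contains some $s$ with $f(s,T_{\gamma(s)/\eps}\omega)>0$. The point $x^\eps=\gamma(s)+\eps z_0\nu(s)$ satisfies $\rho(x^\eps)=\eps z_0$, hence $H^\eps(x^\eps,0)>A-\eta$.
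\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $\omega$ such that Lemma~\ref{lem:rest} holds, Theorem~\ref{thm:metric} holds for $\sigma_\mu$ for all rational $\mu>A$, and \eqref{eq:shape} holds for $\sigma_{\mu,\pm}$ for all rational $\mu>A_\pm$. Let $u$ be the locally uniform limit of $u^\eps$ along some sequence. It suffices to show that $u=\bar u$.

\paragraph{Step 1: $u\ge\bar u$.}
Let $\xi^\eps$ be $\eps$-optimal for $u^\eps(t,x)$. These paths are bounded in $W^{1,q/(q-1)}$. Along a subsequence they converge uniformly to an absolutely continuous path $\xi$, and the nonnegative measures $(L^\eps(\xi^\eps,\dot\xi^\eps)+A)\,ds$ converge weakly to a measure $\Lambda$ on $[0,t]$. Then
\[u(t,x)=u_0(\xi(0))+\Lambda([0,t])-At.\]
If $\xi(s)\in\Gamma$ and $\mu>A$ is rational, then \eqref{eq:free-time} gives
\[\Lambda([s,s+h])\ge\bar m_\mu(\xi(s),\xi(s+h))+(A-\mu)h.\]
If $\pm\rho(\xi(s))>0$ and $h,\eps$ are small, then $\xi^\eps$ stays in $\{\pm\rho\ge\eps\}$ on $[s,s+h]$. For rational $\mu>A_\pm$, the same inequality then holds with $\bar\sigma_{\mu,\pm}(\xi(s+h)-\xi(s))$ in place of $\bar m_\mu$.

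Divide by $h$ and use \eqref{eq:expansion}. The density of the absolutely continuous part of $\Lambda$ is at least $\bar L(\xi,\dot\xi)+A$ almost everywhere. Hence $u(t,x)\ge\bar u(t,x)$.

\paragraph{Step 2: a differential inequality.}
Resting at the points of Lemma~\ref{lem:rest} gives
\begin{equation}\label{eq:rest}
u(t+h,x)\le u(t,x)-A(x)h\quad\text{for all }t,h\ge0\text{ and }x\in\R^d.
\end{equation}
Set $w(t,s)=u(t,\gamma(s))$, and let $(t,s)$, with $t>0$, be a point where $w$ is differentiable. By \eqref{eq:rest}, $\mu_0:=-w_t(t,s)\ge A$. Fix $\alpha\in\R$ and a rational $\mu>\mu_0$. Take a path from $\gamma(s)$ to $\gamma(s+\alpha h)$ that is $\eps$-optimal in \eqref{eq:free-time}. Since $L^\eps+\mu\ge\mu-A>0$, its duration is at most $C(h+\eps)$. We apply the dynamic programming inequality and pass to the limit. For some $\theta\in[0,Ch]$ we get
\[w(t+\theta,s+\alpha h)-w(t,s)\le\bar m_\mu(\gamma(s),\gamma(s+\alpha h))-\mu\theta.\]
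Expanding both sides yields
\[\alpha h\,w_s\le h\,\bar\sigma_\mu(\gamma(s),\alpha\gamma'(s))-(\mu-\mu_0)\theta+o(h).\]
Thus $\alpha w_s\le\bar\sigma_\mu(\gamma(s),\alpha\gamma'(s))\le\bar L(\gamma(s),\alpha\gamma'(s))+\mu$. Letting $\mu\downarrow\mu_0$, we obtain
\begin{equation}\label{eq:tangential}
w_t+\alpha w_s\le\bar L(\gamma(s),\alpha\gamma'(s))\quad\text{for almost every }(t,s).
\end{equation}

Now let $u$ be differentiable at $(t,x)$, with $\pm\rho(x)>0$, and let $v\in\R^d$. We repeat the argument with a rational $\mu>-u_t\ge A_\pm$ and a path from $x$ to $x+hv$ that is $\eps$-optimal for $H_\pm$. This path has length at most $C(h+\eps)$. It therefore stays in the region where $H^\eps$ is given by $H_\pm$, and we get
\begin{equation}\label{eq:bulk}
u_t+v\cdot\nabla u\le\bar L(x,v)\quad\text{almost everywhere in }\{\pm\rho>0\}.
\end{equation}

\paragraph{Step 3: $u\le\bar u$.}
The right hand sides of \eqref{eq:tangential} and \eqref{eq:bulk} are continuous. By Fubini's theorem and continuity, these inequalities can be integrated along every segment of direction $(1,\alpha)$, respectively $(1,v)$, in their domains. So whenever $\bar L(x,v)<\infty$ and $t>0$,
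\[u(t+h,x+hv)-u(t,x)\le h\,\bar L(x,v)+o(h)\quad\text{as }h\downarrow0.\]
For every absolutely continuous $\xi$, it follows that $\frac d{ds}u(s,\xi(s))\le\bar L(\xi,\dot\xi)$ almost everywhere. Integrating gives $u\le\bar u$.
\end{proof}

\section{Ergodic averages along dilated curves}\label{sec:ergodic}

In this section $p=4d$ is a Lebesgue exponent. Let $\chi\in C_c^\infty(\R)$ be supported in an open interval on which the determinant in \textbf{(ND)} does not vanish. Set
\[\mathcal A_\lambda g(x)=\int g(x+\lambda\gamma(s))\chi(s)\,ds.\]
We use the following local smoothing estimate: for every $\beta<2/p$,
\begin{equation}\label{eq:smoothing}
\int_1^2\big\|(1-\Delta)^{\beta/2}\mathcal A_\lambda g\big\|_{L^p(\R^d)}^p\,d\lambda\le C\|g\|_{L^p(\R^d)}^p.
\end{equation}
For $d=2$ it follows from \cite{gwz}, and for $d\ge3$ from \cite[Theorem 1.3]{klo}. It is stated in this form for all $d\ge2$ in \cite[Theorem 1.1]{gmo}.

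Let $\varphi$ be a Schwartz function whose Fourier transform equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. For $j\in\Z$ set
\[\varphi_j=2^{jd}\varphi(2^j\cdot),\qquad\psi_j=\varphi_j-\varphi_{j-1},\qquad\tilde\psi_j=\varphi_{j+1}-\varphi_{j-2},\]
so that $\psi_j=\psi_j*\tilde\psi_j$. We check in Lemma~\ref{lem:maximal} that \eqref{eq:smoothing} implies
\begin{equation}\label{eq:maximal}
\Big\|\sup_{2^k\le\lambda\le2^{k+1}}|\mathcal A_\lambda(\psi_{j-k}*g)|\Big\|_{L^p}\le C2^{-j/(2p)}\|g\|_{L^p}\qquad(j\ge1,\ k\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
By uniform approximation with functions that are piecewise constant in $s$, we may assume that $f$ does not depend on $s$. The set where the determinant is nonzero is open and of full measure, so countably many functions $\chi$ as above span a dense subspace of $L^1(\R)$. Since $f$ is bounded, it suffices to prove, for one such $\chi$, that almost surely
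\[\mathcal A_\lambda f(\omega):=\int f(T_{\lambda\gamma(s)}\omega)\chi(s)\,ds\to\E f\int\chi.\]
For $\phi\in L^1(\R^d)$ we write $\phi*f(\omega)=\int\phi(y)f(T_{-y}\omega)\,dy$.

\paragraph{Step 1: transference.}
Let $f_1$ be bounded and measurable on $\Omega$. Apply \eqref{eq:maximal} to $g(x)=f_1(T_x\omega)\mathbf 1_{|x|\le2n}$. For $|x|\le n$ and $\lambda\le2^{k+1}$, the cutoff changes $\mathcal A_\lambda(\psi_{j-k}*g)(x)$ by at most
\[C\|f_1\|_\infty\int_{|y|\ge n-C2^k}|\psi_{j-k}(y)|\,dy,\]
which tends to $0$ as $n\to\infty$. Take the expectation of the $p$-th power, divide by $n^d$ and let $n\to\infty$. This shows that \eqref{eq:maximal} holds for $f_1$ in $L^p(\Omega)$. The choice $f_1=\tilde\psi_{j-k}*f$ gives
\begin{equation}\label{eq:transferred}
\Big\|\sup_{2^k\le\lambda\le2^{k+1}}|\mathcal A_\lambda(\psi_{j-k}*f)|\Big\|_{L^p(\Omega)}\le C2^{-j/(2p)}\|\tilde\psi_{j-k}*f\|_{L^p(\Omega)}.
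\end{equation}

\paragraph{Step 2: high frequencies.}
Since $f\in\mathcal C$, the series in
\[f=\varphi_{-k}*f+\sum_{j\ge1}\psi_{j-k}*f\]
converges uniformly on $\Omega$. Let $Y_k$ be the sum over $j\ge1$ of the suprema in \eqref{eq:transferred}. The Fourier transforms of the $\tilde\psi_i$ are uniformly bounded, and their supports have bounded overlap. The spectral theorem therefore gives
\[\sum_{i\in\Z}\|\tilde\psi_i*f\|_p^p\le C\|f\|_\infty^{p-2}\sum_{i\in\Z}\|\tilde\psi_i*f\|_2^2\le C\|f\|_\infty^p.\]
By \eqref{eq:transferred} and Minkowski's inequality,
\[\Big(\E\sum_{k\ge0}Y_k^p\Big)^{1/p}\le C\|f\|_\infty\sum_{j\ge1}2^{-j/(2p)}<\infty.\]
Hence $Y_k\to0$ almost surely.

\paragraph{Step 3: low frequencies.}
By the spatial ergodic theorem, almost surely $y\mapsto f(T_{2^ky}\omega)$ converges to $\E f$ weakly-$*$ in $L^\infty(\R^d)$. The translates of $\varphi$ by bounded vectors form a relatively compact subset of $L^1$. Therefore
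\[(\varphi_{-k}*f)(T_{2^kx}\omega)=\int\varphi(x-y)f(T_{2^ky}\omega)\,dy\to\E f\]
locally uniformly in $x$. Thus $\mathcal A_\lambda(\varphi_{-k}*f)\to\E f\int\chi$, uniformly for $\lambda\in[2^k,2^{k+1}]$. Together with Step 2, this proves the theorem.
\end{proof}

\section{Truncated cell problems}\label{sec:trunc}

Throughout this section we assume \textbf{(B1)-(B3)}. We show that a geodesic between two points of the curve can be pushed into a tube of bounded width at a small cost. Inside such a tube the distance is almost additive, so Theorem~\ref{thm:ergodic} applies to it.

\subsection{Truncation to a tube}

We measure the error in the shape theorem above scale $r$ by
\[X_r(\omega)=\max_\pm\ \sup_{\ell\ge r}\ \frac1\ell\sup_{|y|,|y'|\le\ell}\big|D_\pm(y,y')-\bar\sigma_\pm(y'-y)\big|.\]
We have $X_r\le2b$ and $|X_r(T_y\omega)-X_r(\omega)|\le2b|y|/r$, so $X_r\in\mathcal C$. By \eqref{eq:shape}, $\E X_r\to0$ as $r\to\infty$. For $0<\delta\le1/(4M)$ we fix $r=r(\delta)$ such that
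\begin{equation}\label{eq:r}
r\ge\delta^{-2}\quad\text{and}\quad\E X_r\le\delta^4.
\end{equation}

We treat two geometries together. Each consists of a unit speed curve $c$, a function $\rho_c$, a length $N$ and a number $h$.
\begin{itemize}
\item \emph{The line.} $c(t)=\pm t\tau$, $\rho_c=\rho_\tau$ and $h=0$.
\item \emph{The dilated curve.} $c(t)=\lambda\gamma(s_0\pm t/\lambda)$, $\rho_c(y)=\lambda\rho(y/\lambda)$ and $h=N/\lambda$. Here $s_0$ lies in a fixed compact interval.
\end{itemize}
In these formulas $\pm$ is the orientation, and both signs are allowed in every dimension. Let $D$ be the distance associated with $\sigma(y,\rho_c(y),v)$. Constants $C$ depend only on $a$ and $b$ and, in the second case, on $\Gamma$ and the compact interval.

Since $\Gamma$ is smooth and properly embedded, there is $h_0>0$ such that the following holds for $h\le h_0$. Each $y\in B(c(0),5MN)$ has a unique nearest point $c(\pi(y))$ on the curve, where $\pi$ is continuous and $|\pi(y)|\le3|y-c(0)|$. For $|t|,|t'|\le15MN$,
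\begin{equation}\label{eq:geometry}
|c'(t)-c'(0)|\le Ch,\qquad|c(t)-c(t')|\ge\tfrac23|t-t'|.
\end{equation}
Moreover, let $\tau=\gamma'(s_0\pm t/\lambda)$. For bounded $y$ and $\theta$, uniformly in such $t$,
\begin{equation}\label{eq:flat}
\rho_c(c(t)+y)=\rho_\tau(y)+O(1/\lambda),\qquad c(t+\theta)=c(t)+\theta c'(t)+O(1/\lambda).
\end{equation}
For the line these identities hold with no error.

\begin{proposition}[Almost additivity]\label{prop:trunc}
Let $N\ge R\ge r=r(\delta)$. For the dilated curve, assume that $h\le h_0$ and that $\lambda$ is large enough in terms of $r$. Set
\[\Sigma=\frac1R\int_0^{N-R}D(c(t),c(t+R))\,dt.\]
Then, for every $\omega$,
\[-2bR\le\Sigma-D(c(0),c(N))\le C\Big(\delta+h+\frac rR\Big)N+\frac C{\delta^3}\int_{-3MN}^{3MN}X_r(T_{c(t)}\omega)\,dt.\]
\end{proposition}

\begin{proof}
The quantity $\Sigma$ is the average over $\theta\in[0,R)$ of
\begin{equation}\label{eq:blocks}
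\sum_kD\big(c(\theta+kR),c(\theta+(k+1)R)\big),
\end{equation}
where the sum is over $k\ge0$ with $\theta+(k+1)R\le N$. The first inequality is thus the triangle inequality.

For the second, let $\xi$ be a geodesic from $c(0)$ to $c(N)$. Its length is at most $MN$, so $|\pi|\le3MN$ along it. Call $t$ \emph{good} if $X_r(T_{c(t)}\omega)\le\delta^2$. For an interval $I$, let $\beta(I)$ be the measure of the set of points of $I$ that are not good.

\paragraph{Step 1: excursions.}
An \emph{excursion} is a maximal piece of $\xi$ in $\{|\rho_c|>1\}$. On it $\rho_c$ has a constant sign $\iota$, and the integrand is $\sigma_\iota$. Let $y_1,y_2$ be its first and last points, let $t_i=\pi(y_i)$, and let $I$ be the closed interval between $t_1$ and $t_2$. Note that $|y_i-c(t_i)|=1$. The excursion is \emph{long} if $|I|\ge r$.

Since $r\ge16$, \eqref{eq:geometry} shows that a long excursion has length at least $\frac23|I|-2\ge|I|/2$. So there are finitely many long excursions, and
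\begin{equation}\label{eq:total}
\sum_{\text{long}}|I|\le2MN.
\end{equation}
Any other excursion is a geodesic of length at most $M(r+2)$. It stays in the tube $\mathcal T=\{|\rho_c|\le3Mr\}$.

\paragraph{Step 2: the cost of a long excursion.}
Let $e=\operatorname{sign}(t_2-t_1)\,c'(0)$. We claim that the cost of a long excursion is at least
\begin{equation}\label{eq:exc-lower}
|I|\,\bar\sigma_\iota(e)-C(\delta+h)|I|-b\,\beta(I).
\end{equation}
If $I$ has no good point, then this quantity is nonpositive. If $t\in I$ is good, then $y_1,y_2\in B(c(t),2|I|)$. The cost is therefore at least
\[D_\iota(y_1,y_2)\ge\bar\sigma_\iota(y_2-y_1)-2\delta^2|I|.\]
Since $\big|y_2-y_1-|I|e\big|\le Ch|I|+2$ and $1\le\delta^2|I|$, the claim follows.

\paragraph{Step 3: a competitor inside the tube.}
Cut $I$ into intervals $J$ with $r\le|J|\le2r$. Let $t,t'$ be the endpoints of such a $J$, in the order going from $t_1$ to $t_2$. We claim that
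\begin{equation}\label{eq:exc-upper}
D(c(t),c(t'))\le|J|\,\bar\sigma_\iota(e)+C(\delta+h)|J|+b\,\beta(J).
\end{equation}
If $J$ has no good point, this follows from $D(c(t),c(t'))\le b|J|$.

Otherwise, let $n=\lceil1/\delta\rceil$ and let $\nu$ be a unit normal at $c(t)$, pointing to the side $\iota$ if $d=2$. Set
\[w_i=c(t)+4M\delta r\,\nu+\frac in(t'-t)\,c'(t),\qquad0\le i\le n.\]
By \eqref{eq:flat}, for large $\lambda$ we have $\iota\rho_c(w_i)\ge4M\delta r-1$ and $|w_n-c(t')|\le4M\delta r+1$. A $D_\iota$-geodesic from $w_i$ to $w_{i+1}$ has length at most $2M\delta r$. Along it $\iota\rho_c\ge2M\delta r-1\ge1$, so the integrands of $D$ and $D_\iota$ agree on it. All the $w_i$ lie within $5r$ of $c(t_*)$, where $t_*\in J$ is good. Hence
\[D(w_i,w_{i+1})\le D_\iota(w_i,w_{i+1})\le\bar\sigma_\iota(w_{i+1}-w_i)+5\delta^2r.\]
We sum over $i$, add the segments from $c(t)$ to $w_0$ and from $w_n$ to $c(t')$, and use \eqref{eq:geometry}. This gives \eqref{eq:exc-upper}.

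Now replace each long excursion by the segment from $y_1$ to $c(t_1)$, followed by $D$-geodesics between the consecutive points $c(t),c(t')$, followed by the segment from $c(t_2)$ to $y_2$. These geodesics have length at most $2Mr$. We obtain a path $\zeta$ from $c(0)$ to $c(N)$ in $\mathcal T\cap B(c(0),5MN)$. By \eqref{eq:total}, \eqref{eq:exc-lower} and \eqref{eq:exc-upper},
\begin{equation}\label{eq:zeta}
\operatorname{cost}(\zeta)\le D(c(0),c(N))+C(\delta+h)N+2b\sum_{\text{long}}\beta(I).
\end{equation}

\paragraph{Step 4: the contribution of the points that are not good.}
The intervals $I$ may overlap, so the last sum needs some care. Call a long excursion \emph{poor} if $\beta(I)>\delta|I|$. Let $U$ be the union of the intervals of the poor excursions. A finite family of intervals has a subfamily with the same union that covers each point at most twice. Hence
\[|U|\le\frac2\delta\,\beta([-3MN,3MN])\le\frac2{\delta^3}\int_{-3MN}^{3MN}X_r(T_{c(t)}\omega)\,dt.\]
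Let $U'$ be a component of $U$, and consider the poor excursions with $I\subset U'$. The beginning of the first and the end of the last are at Euclidean distance at most $|U'|+2\le2|U'|$. The piece of $\xi$ between them is a geodesic, so its length is at most $2M|U'|$. These excursions therefore satisfy $\sum|I|\le4M|U'|$. Using \eqref{eq:total} for the excursions that are not poor, we get
\begin{equation}\label{eq:bad}
\sum_{\text{long}}\beta(I)\le2\delta MN+\frac{8M}{\delta^3}\int_{-3MN}^{3MN}X_r(T_{c(t)}\omega)\,dt.
\end{equation}

\paragraph{Step 5: conclusion.}
The continuous function $\pi\circ\zeta$ goes from $0$ to $N$. Cut $\zeta$ at the first times when this function reaches the levels $\theta+kR$. At these times $\zeta$ is within $3Mr$ of $c(\theta+kR)$. So the sum \eqref{eq:blocks} is at most $\operatorname{cost}(\zeta)+6bMrN/R$. We average over $\theta$ and use \eqref{eq:zeta} and \eqref{eq:bad}.
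\end{proof}

\subsection{Proof of Proposition~\ref{prop:line}}

We first record a continuity property. Geodesics from $0$ to $\pm R\tau$ stay in $B(0,MR)$, and $|\rho_\tau(y)-\rho_{\tau'}(y)|\le|y||\tau-\tau'|$. By \textbf{(B1)} and \textbf{(B3)}, for fixed $R$,
\begin{equation}\label{eq:local}
\sup_\omega\big|D_\tau(0,\pm R\tau,T_y\omega)-D_{\tau'}(0,\pm R\tau',\omega)\big|\to0\quad\text{uniformly as }|y|+|\tau-\tau'|\to0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let $e=\pm\tau$ and $F(R)=\E D_\tau(0,Re)$. The function $\rho_\tau$ is invariant under translations along $\tau$, so $\E D_\tau(te,(t+R)e)=F(R)$ for all $t$. Thus $F$ is subadditive, and $F(R)/R$ converges to its infimum $\bar\sigma_\tau(e)$. Other vectors of $\R\tau$ are handled by scaling.

Take expectations in Proposition~\ref{prop:trunc} for the line, use \eqref{eq:r}, divide by $N$ and let $N\to\infty$. We obtain
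\[0\le\frac{F(R)}R-\bar\sigma_\tau(e)\le C\Big(\delta+\frac{r(\delta)}R\Big).\]
The convergence is therefore uniform in $\tau$, and continuity follows from \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:metric}}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
By \eqref{eq:local}, the functions
\[f_R^\pm(s,\omega)=D_{\gamma'(s)}(0,\pm R\gamma'(s),\omega)\]
belong to $\mathcal C$. Fix $\omega$ such that \eqref{eq:shape} holds, and such that \eqref{eq:ergodic} holds for $f^\pm_R$ with $R\in\N$ and for $X_{r(\delta)}$ with $\delta$ rational. The functions $m^\eps$ are $b$-Lipschitz in each variable. Let $m$ be their locally uniform limit along some sequence.

\paragraph{Step 1: $m$ satisfies \eqref{eq:expansion}.}
Suppose that $\pm\rho(x)>0$ and $2M|x'-x|<|\rho(x)|$. For small $\eps$, the geodesics from $x$ to $x'$, with or without the layer, stay in $\{\pm\rho\ge\eps\}$. Hence $m(x,x')=\bar\sigma_\pm(x'-x)$ by \eqref{eq:shape}.

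Next let $x=\gamma(s_0)$ and $0<h\le h_0$. Apply Proposition~\ref{prop:trunc} with $\lambda=1/\eps$ and $N=\lambda h$, so that $D(c(0),c(N))=\lambda\,m^\eps(\gamma(s_0),\gamma(s_0\pm h))$. A geodesic from $c(t)$ to $c(t+R)$ stays in $B(c(t),MR)$. By \eqref{eq:flat} and \textbf{(B3)}, for fixed $R$ and uniformly in $t\in[0,N-R]$,
\[D(c(t),c(t+R))=f_R^\pm(s,T_{\lambda\gamma(s)}\omega)+o(1),\qquad s=s_0\pm t/\lambda.\]
Divide the inequalities of Proposition~\ref{prop:trunc} by $\lambda$, and use \eqref{eq:ergodic} and \eqref{eq:r}. In the limit,
\[\left|m(\gamma(s_0),\gamma(s_0\pm h))-\frac1R\int_0^h\E f_R^\pm(s_0\pm\theta,\cdot)\,d\theta\right|\le C\Big(\delta+h+\frac{r(\delta)}R\Big)h.\]
Let $R\to\infty$ and then $\delta\to0$:
\[\left|m(\gamma(s_0),\gamma(s_0\pm h))-\int_0^h\bar\sigma\big(\gamma(s_0\pm\theta),\pm\gamma'(s_0\pm\theta)\big)\,d\theta\right|\le Ch^2.\]
The integrand is continuous by Proposition~\ref{prop:line}, and $m$ is Lipschitz. So $m$ satisfies \eqref{eq:expansion} on $\Gamma$ as well.

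\paragraph{Step 2: $m=\bar m$.}
Let $\xi:[0,1]\to\R^d$ be an absolutely continuous path from $x$ to $x'$. By Step 1, for almost every $\theta$,
\[m(\xi(\theta),\xi(\theta+h))=h\,\bar\sigma(\xi(\theta),\dot\xi(\theta))+o(h)\quad\text{as }h\downarrow0.\]
By the triangle inequality, $\frac d{d\theta}m(x,\xi(\theta))\le\bar\sigma(\xi,\dot\xi)$ almost everywhere. Hence $m\le\bar m$.

Conversely, parametrize $m^\eps$-geodesics from $x$ to $x'$ on $[0,1]$ with constant speed. A subsequence converges uniformly to a Lipschitz path $\xi$ such that
\[m(x,\xi(\theta'))=m(x,\xi(\theta))+m(\xi(\theta),\xi(\theta'))\quad\text{for }\theta\le\theta'.\]
For this path the differential inequality above is an equality. Thus $m(x,x')=\int\bar\sigma(\xi,\dot\xi)\ge\bar m(x,x')$. All subsequential limits equal $\bar m$, which proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}

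\begin{proof}[Proof of Theorem~\ref{thm:flat} i)]
For $f\in\mathcal C$, the expectation of the left hand side of \eqref{eq:ergodic} equals its right hand side. Its variance is
\[\int_J\int_J\operatorname{Cov}\big(f(s,T_{\lambda\gamma(s)}\cdot),f(s',T_{\lambda\gamma(s')}\cdot)\big)\,ds\,ds'.\]
Since $\gamma(s)\ne\gamma(s')$ for almost every $(s,s')$, mixing and dominated convergence show that this tends to $0$.

Sections~\ref{sec:conv} and \ref{sec:trunc} use \textbf{(ND)} only through \eqref{eq:ergodic}, and only for countably many $f$. Intervals with rational endpoints suffice. By a diagonal argument, every sequence $\eps_n\to0$ has a deterministic subsequence along which all these limits hold almost surely. Along it, the same proofs give almost sure convergence. This is convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat} ii)]
After a rotation, the hyperplane is $\{x_d=x_*\}$ with $x_*>0$. Let $S\subset B(0,l)$ be a compact arc of $\Gamma$ in this hyperplane.

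\paragraph{Step 1: the medium.}
For $k\ge0$, let $\Pi_k$ be independent Poisson processes in $\R^d$ with intensities $\kappa2^{-k(d-1/2)}$. Translations act in a mixing way on such a family. To each $y\in\Pi_k$ we attach the plate $y+[-2^k,2^k]^{d-1}\times\{0\}$. Let $\mathcal P$ be the union of all the plates. We choose $\kappa>0$ so small that
\[\P\big(\mathcal P\cap B(0,2)\ne\emptyset\big)\le C\kappa\sum_k2^{-k/2}\le\tfrac12.\]
Define
\begin{equation}\label{eq:index}
n(y,z,\omega)=1-\tfrac12\big(1-\dist(y,\mathcal P)\big)_+\big(1-|z|\big)_+\in[\tfrac12,1].
\end{equation}
The Hamiltonian $H=|p|^2/n^2$ satisfies \textbf{(A0)-(A5)}. We work with $\sigma=\sigma_1=n|v|$, for which $\bar\sigma_\pm(v)=|v|$.

\paragraph{Step 2: the effective cost.}
Let $e=\pm\tau$. Set $n_0(t)=\frac12$ if $\mathcal P$ meets $B(te,2)$, and $n_0(t)=1$ otherwise. Then $n(y,\rho_\tau(y))\ge n_0(y\cdot e)$. Since $\sigma\ge n|v\cdot e|$, every path from $0$ to $Re$ costs at least $\int_0^Rn_0$. Taking expectations gives
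\begin{equation}\label{eq:threequarters}
\bar\sigma_\tau(e)\ge\tfrac34.
\end{equation}
Consequently $\bar m(x,x')\ge\frac34|x-x'|$.

\paragraph{Step 3: exceptional scales.}
Let $\lambda_k=2^k/(4l)$ and
\[Q_k=[-2^{k-1},2^{k-1}]^{d-1}\times[\lambda_kx_*,2\lambda_kx_*].\]
The volume of $Q_k$ is a constant times $2^{kd}$, so $\P(\Pi_k\cap Q_k=\emptyset)=\exp(-c2^{k/2})$ for some $c>0$. By the Borel-Cantelli lemma, almost surely $\Pi_k\cap Q_k$ contains a point $y$ for every large $k$. Set $\eps_k=x_*/y_d\in[1/(2\lambda_k),1/\lambda_k]$. Then
\[\eps_k^{-1}S\subset[-2^{k-1},2^{k-1}]^{d-1}\times\{y_d\},\]
and this set lies in the plate attached to $y$. We have found a random sequence $\eps_k\to0$ such that
\begin{equation}\label{eq:exceptional}
n(x/\eps_k,\rho(x)/\eps_k)=\tfrac12\quad\text{for all }x\in S.
\end{equation}

\paragraph{Step 4: conclusion.}
Take $S$ so short that its length $|S|$ and its endpoints $x^0,x^1$ satisfy $|S|<\frac32|x^1-x^0|$. By \eqref{eq:exceptional}, Step 2 and assertion i), almost surely
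\[\liminf_{\eps\to0}m^\eps(x^0,x^1)\le\tfrac12|S|<\bar m(x^0,x^1)\le\limsup_{\eps\to0}m^\eps(x^0,x^1).\]
Let $u_0(x)=|x-x^0|$ and $t=|x^1-x^0|$. The Lagrangian is $n^2|v|^2/4$, so
\[u^\eps(t,x^1)=\min_x\Big(|x-x^0|+\frac{m^\eps(x,x^1)^2}{4t}\Big)=\frac{m^\eps(x^0,x^1)^2}{4t}.\]
For the second equality we used $m^\eps(x,x^1)\ge m^\eps(x^0,x^1)-|x-x^0|$ and $m^\eps(x^0,x^1)\le t$. Hence $u^\eps(t,x^1)$ almost surely has no limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:traffic}}\label{sec:traffic}

We view \eqref{eq:traffic} as a distance problem in the $(t,x)$-plane. Let
\[K(y,z,\omega)=\{(p_0,p):\ |p|\le1,\ -1\le p_0\le-G(y,z,p,\omega)\}.\]
This compact convex set contains $(c_0,0)$, $(-1,0)$ and $(0,\pm1)$. Its support function $\sigma$ therefore satisfies \textbf{(B1)-(B3)}. Let $m^\eps$ and $\bar m$ be the corresponding distances. By convexity and \textbf{(A0)}, there is a constant $V$ such that $-G\le V(1-|p|)$ for $|p|\le1$.

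\begin{lemma}[Representation formula]\label{lem:formula}
The unique Lipschitz viscosity solution of \eqref{eq:traffic} is
\[U(t,x)=\min_{|x'-x|\le Vt}\Big(u_0(x')+m^\eps\big((0,x'),(t,x)\big)\Big).\]
\end{lemma}

\begin{proof}
Uniqueness among Lipschitz functions is the classical comparison principle. We have $\sigma\ge|v_1|$ for $v=(v_0,v_1)$, with equality for $v=(1,\pm V)$. Since $u_0$ is $1$-Lipschitz, the minimum does not change if $x'$ ranges over all of $\R$. It follows that $U(Y')-U(Y)\le m^\eps(Y,Y')$ on $\{t\ge0\}$. So $U$ is Lipschitz, and every element of its subdifferential or superdifferential at a point $Y$ of $\{t>0\}$ lies in
\[K^\eps(Y):=K(Y/\eps,\rho(Y)/\eps).\]
In particular $U$ is a subsolution. Clearly $U(0,\cdot)=u_0$.

We next show that $U$ is nondecreasing in $t$. Let $W(t,x)=\max_{0\le s\le t}U(s,x)$ for $t\ge0$, and $W=u_0$ for $t\le0$. At almost every point, $\nabla W$ equals either $\nabla U$ or some $(0,p)$ with $|p|\le1$. Thus $\nabla W\in K^\eps$ almost everywhere. By mollification, $W(Y')-W(Y)\le m^\eps(Y,Y')$. Taking $Y=(0,x')$ gives $W\le U$, as claimed.

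Finally, let $P=(p_0,p)$ belong to the subdifferential of $U$ at a point $Y$ of $\{t>0\}$. Then $p_0\ge0$ by monotonicity. Along the last piece, of length $h$, of an optimal geodesic ending at $Y$, the increase of $U$ equals the cost of this piece. This increase is also at most $\int P\cdot\dot\xi+o(h)$. So $P$ is not an interior point of $K^\eps(Y)$. Every boundary point of $K^\eps(Y)$ with $p_0\ge0$ satisfies $p_0+G=0$. Hence $U$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traffic}]
For a graph, \textbf{(ND)} means that $g''\ne0$ almost everywhere. By Lemma~\ref{lem:formula} and Theorem~\ref{thm:metric}, $u^\eps$ then converges almost surely and locally uniformly to
\begin{equation}\label{eq:traffic-limit}
\bar u(t,x)=\min_{|x'-x|\le Vt}\Big(u_0(x')+\bar m\big((0,x'),(t,x)\big)\Big).
\end{equation}
This proves i).

For ii), take the medium \eqref{eq:index} with $d=2$, the arc $S=[0,1]\times\{1\}$ and $G=n(y,z,\omega)(|p|-1)$. Then $\sigma\ge n|v_0|$, with equality for $v=(1,0)$. By \eqref{eq:exceptional}, almost surely $\liminf_{\eps\to0}u^\eps(1,1)\le\frac12$.

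The proof of \eqref{eq:threequarters} applies with $e=\pm(1,0)$, so $\bar\sigma\ge\frac34|v_0|$ and $\bar u(1,1)\ge\frac34$. By Theorem~\ref{thm:flat} i), $u^\eps(1,1)\to\bar u(1,1)$ in probability. Therefore $\limsup_{\eps\to0}u^\eps(1,1)\ge\frac34$ almost surely.
\end{proof}

\appendix

\section{Proofs of some technical results}

\subsection{Support functions of the level sets}

\begin{lemma}\label{lem:support}
Assume \textbf{\upshape(A0)-(A5)} and let $\mu>A$. Then $\sigma_\mu$ satisfies \textbf{\upshape(B1)-(B3)}, and \eqref{eq:free-time} holds. The same is true for $H_\pm$ when $\mu>A_\pm$.
\end{lemma}

\begin{proof}
Condition \textbf{(B1)} is clear, and \textbf{(A3)} gives $\sigma_\mu\le(C_0(\mu+C_0))^{1/q}|v|$. By convexity, $H(y,z,\theta p)\le(1-\theta)A+2C_0\theta$ for $|p|\le1$ and $\theta\in[0,1]$. So $\{H\le\mu\}$ contains a fixed ball around $0$, which proves \textbf{(B2)}.

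Suppose that $H(y,z,p)\le\mu$ and $H(y',z',p)\le\mu+\eta$. Then $H(y',z',\theta p)\le\mu$ for $\theta=(\mu-A)/(\mu-A+\eta)$. With \textbf{(A0)}, this gives \textbf{(B3)}.

Since $H(y,z,0)<\mu$, Lagrange duality gives, for $v\ne0$,
\[\sigma_\mu(x/\eps,\rho(x)/\eps,v)=\inf_{\theta>0}\theta\big(L^\eps(x,v/\theta)+\mu\big).\]
The choice $\theta=1$ proves the inequality $\le$ in \eqref{eq:free-time}. For the converse, take a polygonal path that is nearly optimal for $m^\eps_\mu$. Both $L^\eps$ and $\sigma_\mu$ are continuous in $x$. By compactness, the path can be cut into finitely many segments, on each of which a single $\theta$ is nearly optimal for the unit tangent $v$. We run through each segment at the corresponding speed $1/\theta$.
\end{proof}

\subsection{From local smoothing to the maximal estimate}

\begin{lemma}\label{lem:maximal}
Estimate \eqref{eq:smoothing}, for all cutoffs $\chi$ as in Section~\ref{sec:ergodic}, implies \eqref{eq:maximal}.
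\end{lemma}

\begin{proof}
By scaling we may take $k=0$. Let $F(x,\lambda)=\mathcal A_\lambda(\psi_j*g)(x)$. Its frequencies in $x$ are of size $2^j$, so \eqref{eq:smoothing} with $\beta=3/(2p)$ gives
\[\|F\|_{L^p(\R^d\times[1,2])}\le C2^{-3j/(2p)}\|g\|_p.\]
The derivative $\partial_\lambda F$ is the sum over $i$ of the averages of $\partial_i\psi_j*g$ with cutoffs $\chi\gamma_i$. It therefore obeys the same bound with an extra factor $2^j$. Now
\[\sup_{1\le\lambda\le2}|F(x,\lambda)|^p\le\int_1^2|F|^p\,d\lambda+p\int_1^2|F|^{p-1}|\partial_\lambda F|\,d\lambda.\]
We integrate in $x$ and apply H\"older's inequality. The right hand side becomes at most $C2^{j}2^{-3j/2}\|g\|_p^p$, which is \eqref{eq:maximal}.
\end{proof}

\end{document}
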